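\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[Parametrizing Del Pezzo surfaces using one vector field]
{Parametrizing Del Pezzo surfaces of degrees 8 and 9 using one vector field}
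\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
P\'\i lnikov\'a's dissertation shows how to decide whether a Del Pezzo surface
of degree 8 or 9 over a number field is rational, and how to parametrize it
when it is. We give a short proof of this result and of the underlying
reduction to an isomorphism of algebras, which holds in characteristic zero
and includes Severi-Brauer varieties of every dimension. The associative
algebra of the variety is written down by a trace formula, and the
parametrization is Taylor's formula at a zero of a single vector field.
No algebraic groups, highest weights or splitting fields of Cartan
subalgebras are needed.
\end{abstract}

\maketitle

\section{Introduction}

To parametrize a variety $X\subset\P^N$ over a field $k$ is to pass from its
equations to a birational map $\P^n\dashrightarrow X$ with coefficients in $k$.
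The conic $z_0z_2=z_1^2$ shows the idea used here. The derivation
$T\colon z_2\mapsto 2z_1$, $z_1\mapsto z_0$, $z_0\mapsto 0$ preserves its
equation, and the flow $\exp(sT)$ carries the point $(1:0:0)$ to $(1:s:s^2)$.
Both the point and $T$ are eigenvectors for another derivation,
$H\colon z_j\mapsto (j-1)z_j$. So once $H$ is known, in whatever coordinates,
the conic is parametrized by linear algebra.

We treat anticanonically embedded varieties $X$ that become isomorphic over
$\kb$ to one of the following:
\[
 \text{(P) } \P^n,\qquad \text{(Q) } \P^1\times\P^1,\qquad
 \text{(B) the blowup of $\P^2$ in a point.}
\]
Del Pezzo surfaces of degree 9 have type (P), and those of degree 8 have type
(Q) or (B), see~\cite{manin}. Let $X_0$ be the monomial model of the type and
$\g_0$ the Lie algebra of $X$; both are defined below. The following theorem
collects the main results of~\cite{pil}, which also appear in large part
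in~\cite{ghps,gps}.

\begin{thm}\label{main}
Let $k$ have characteristic $0$ and let $X$ be as above, given by generators
of its ideal.
\begin{enumerate}
\item[(a)] For type {\rm(B)}, linear algebra over $k$ yields a projective
equivalence $X_0\to X$, and so a parametrization.
\item[(b)] For type {\rm(P)} put $K=k$, $m=n+1$. For type {\rm(Q)} let $m=2$
and let $K$ be the centroid of $\g_0$, which is $k\times k$ or a quadratic
field. Linear algebra over $k$ yields a twist $A$ of $M_m(K)$ such that the
following are equivalent:
\begin{enumerate}
\item[(1)] $X$ has a parametrization over $k$;
\item[(2)] $X$ has a $k$-rational point;
\item[(3)] $A\cong M_m(K)$;
\item[(4)] $\g_0\cong\ssl_m(K)$ as Lie algebras over $k$.
\end{enumerate}
Linear algebra turns any isomorphism {\rm(3)} or {\rm(4)} into a
parametrization. A projective equivalence $X_0\to X$ over $k$ exists exactly
if these conditions hold and $K$ is $k$ or $k\times k$, and then the
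construction gives one.
\item[(c)] For a central simple $k$-algebra of degree $m\le4$, deciding
whether it is isomorphic to $M_m(k)$, and finding an isomorphism, reduces to
linear algebra, factoring polynomials, and norm equations. For $m=2,3$ one
norm equation suffices, for a cyclic extension of $k$ of degree $m$. For $m=4$
two quadratic ones suffice, one over $k$ and one over a quadratic extension.
\end{enumerate}
In particular, over a number field there is an algorithm that parametrizes a
given Del Pezzo surface of degree $8$ or $9$, or a Severi-Brauer variety of
dimension at most $3$, or proves that no parametrization exists.
\end{thm}

As in~\cite{pil}, the last assertion relies on two standard algorithms for
number fields. One factors polynomials. The other decides, for a finite
extension $E|k$ and $\gamma\in k^*$, whether $N_{E|k}(\theta)=\gamma$ is
solvable, and finds a solution if so~\cite{simon}.

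The proof in~\cite{pil,ghps,gps} matches the Lie algebras of $X_0$ and $X$,
then matches their natural modules, and finally shows that the module
isomorphism carries $X_0$ to $X$. This uses highest weights, the automorphism
groups of the three Lie algebras, conjugacy of Levi subalgebras and, in degree
9, an analysis of orbits. Proper twists of $\P^1\times\P^1$ need a further
argument with the Picard group. The algebra $A$ is obtained by splitting a
Cartan subalgebra over an extension field. The method has recently been
adapted to finite fields~\cite{cas}, and faster ways of trivializing $A$ are
known~\cite{cfoss,irs}. For type (P), Koll\'ar~\cite{kollar} gives a geometric
account of the classical equivalence of (1)--(3). There $A$ comes from the
endomorphisms of the nonsplit extension of $T_X$ by $\mathcal O_X$, and a
rational point leads to a hyperplane and its linear system.

Our proof never compares $X$ with a second variety. It rests on two formulas
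in the matrices of $\g_0$. Formula~\eqref{taylor} parametrizes all three
types, proper twists included, from one ``radial'' element of $\g_0$.
Formula~\eqref{prodP}, or~\eqref{prodQ} for type (Q), is the multiplication of
$A$, and an idempotent of $A$ supplies the radial element.

Several ingredients are borrowed. The Lie algebra of $X$, its computation, and
the use of the centroid and the Killing form come from~\cite{pil,ghps,gps}.
Radial fields generate the actions of Euler type whose relation to
translations was studied over $\mathbb C$ by Fu and Hwang~\cite{fh}. The
constants in Lemma~\ref{traces} are the Dynkin index and the anomaly
coefficient of a symmetric power, cf.~\cite{bg}. Section~\ref{csa} is Haile's
proof of theorems of Wedderburn and Albert (\cite{haile}, see also
\cite[\S19]{kmrt}), arranged as an algorithm and combined with standard
reductions. It is included in full, with no claim of novelty. We have not
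implemented the method and make no claim about its running time.

\subsection*{Notation and terminology}
The field $k$ has characteristic $0$, and a bar denotes extension of scalars
to $\kb$. A \emph{twist} of a $k$-algebra is a $k$-algebra isomorphic to it
over $\kb$. We write $n=\dim X$ and $V$ for the space of linear forms on
$\P^N$, so points of $\P^N$ are represented by functionals on $V$. We use
without comment that solvability of a linear system over $k$, and the
dimension of its solution space, do not change over $\kb$.

\section{Preliminaries}\label{prelim}

Fix an isomorphism of $\overline X$ with the variety of its type. As the
embedding is anticanonical, this identifies $\Vb$ with the following space of
forms on a variety $Y$.
\begin{center}
\begin{tabular}{c|c|l|l}
 & $Y$ & $\Vb$ & $\cF(t)$\\ \hline
(P) & $\P^n$ & degree $d=n+1$ in $x_0,\dots,x_n$ & degree $\le d$\\
(Q) & $\P^1\times\P^1$ & bidegree $(2,2)$ in $x_0,x_1;\,y_0,y_1$
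    & degree $\le2$ in each $t_i$\\
(B) & $\P^2$ & cubics in $x_0,x_1,x_2$ without $x_2^3$
    & degree $\le3$, without $t_2^3$
\end{tabular}
\end{center}
These forms generate the homogeneous coordinate ring of $\overline X$. The
model $X_0$ has their monomials as coordinates. Setting $x_0=y_0=1$ and calling
the other variables $t_1,\dots,t_n$ gives an affine chart of $\overline X$. It
identifies $\Vb$ with the space of polynomials $\cF(t)$ in the last column.

Let $W$ and $W'$ be the $\kb$-spans of the $x_i$ and of the $y_i$. For type (B)
let $W_0$ be the span of $x_0,x_1$. We are free to change the bases of $W$ and
$W'$, provided that for type (B) the forms $x_0,x_1$ still span $W_0$.
According to the type put
\[
 \cE=\End W,\qquad \cE=\End W\times\End W',\qquad
 \cE=\{a\in\End W\mid aW_0\subseteq W_0\}.
\]
For type (Q), words such as ``scalar'' and ``traceless'' refer to each
component. A linear map $a$ on the variables extends to a derivation
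$\delta_a$ of the polynomial ring, and $[\delta_a,\delta_b]=\delta_{[a,b]}$.
If $a\in\cE$, then $\delta_a$ preserves $\Vb$. We write $D_a$ for the traceless
part of $\delta_a|_{\Vb}$.

\section{Vector fields on a variety}

\subsection{The Lie algebra of the variety}
An endomorphism of $V$ extends to a derivation of $k[z_0,\dots,z_N]$. Let
$\g_0$ consist of the traceless endomorphisms for which this derivation maps
each generator of the ideal of $X$ into the ideal. These conditions are
linear. (In~\cite{pil} the same algebra acts on the dual of $V$.)

\begin{lem}\label{lie}
The map $a\mapsto D_a$ is a surjection of Lie algebras $\cE\to\gb_0$. Its
kernel consists of the scalars.
\end{lem}

\begin{proof}
For $a\in\cE$ the derivation $\delta_a$ preserves the ring generated by $\Vb$,
so $D_a\in\gb_0$. Conversely, $D\in\gb_0$ is a graded derivation of this ring,
so it defines a vector field on $\overline X$. This gives a vector field on
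$Y$; for type (B) it extends over the missing point, which has codimension
$2$. By the Euler sequence \cite[II.8.20.1]{hart}, applied to each factor of
$Y$, the field is induced by some $\delta_a$, with $a$ unique up to scalars.

Now $D-\delta_a$ kills all quotients of elements of $\Vb$. Hence the rational
function $(Df-\delta_af)/f$ is independent of $f\in\Vb\setminus\{0\}$. It is
constant, since the forms in $\Vb$ have no common factor. After adding a
scalar to $a$ we have $D=\delta_a|_{\Vb}$. For type (B) and $w\in W_0$, the
form $\delta_a(x_2^2w)$ therefore has no term $x_2^3$, which means $aw\in W_0$.
So $a\in\cE$ in all cases.
\end{proof}

\subsection{Radial fields and parametrizations}

\begin{df}
An element of $\gb_0$ is \emph{radial} if it equals $D_e$, where for some
choice of the variables $e$ kills $x_0$ (and $y_0$) and fixes the others.
\end{df}

On $\cF(t)$ a radial element acts as $\sum t_i\partial_i-\mu$. Here
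$\partial_i=\partial/\partial t_i$, and $\mu\in\Q$ is the mean degree of the
monomials in $\cF(t)$.

\begin{prop}\label{param}
Let $H\in\g_0$ be radial. Choose a functional $0\ne p\colon V\to k$ with
$p\circ H=-\mu p$, and a basis $T_1,\dots,T_n$ of
$\{T\in\g_0\mid[H,T]=-T\}$. Then
\begin{equation}\label{taylor}
 \varphi(s)=p\circ\exp(s_1T_1+\dots+s_nT_n)
\end{equation}
is a $k$-isomorphism of $\A^n$ onto an open subset of $X$. Its coordinates
form a basis of $\cF(t(s))$, where $t(s)$ is the invertible linear
substitution over $\kb$ defined by $\sum s_iT_i=\sum t_j(s)\partial_j$.
\end{prop}

\begin{proof}
A monomial of degree $j$ is an eigenvector of $H$ with eigenvalue $j-\mu$. So
$p$ exists, and $p(f)=cf(0)$ for some $c\ne0$. The $(-1)$-eigenspace of
$\ad e$ on $\cE$ is $(1-e)\cE e$. It is spanned by the maps sending one of the
other variables to $x_0$ (or $y_0$), and these act on $\cF(t)$ as
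$\partial_1,\dots,\partial_n$. As $\ad e$ is diagonalizable, Lemma~\ref{lie}
shows that the $\partial_j$ are a basis of the $(-1)$-eigenspace of $\ad H$.
Thus the exponential is a finite sum with coefficients in $k$, and Taylor's
formula gives
\[
 \varphi(s)(f)=c\,f(t(s))\qquad\text{for all } f\in\cF(t).
\]
So over $\kb$ the map $\varphi$ is the substitution $t(s)$ followed by the
affine chart.
\end{proof}

\begin{rem}\label{equiv}
Suppose that $\cF(t(s))=\cF(s)$, as is always the case for type (P). Then the
coefficients of the coordinates of $\varphi$, with respect to the monomials of
$\cF(s)$, form an invertible matrix over $k$. It maps $X_0$ onto $X$.
\end{rem}

\subsection{Illustrating example: the sphere}
The argument applies equally to bidegree $(1,1)$, where $\mu=1$. On the sphere
$z_1^2+z_2^2+z_3^2=z_0^2$ over $\Q$, the forms $z_0+z_3$, $z_1+iz_2$,
$z_1-iz_2$, $z_0-z_3$ correspond to $1,t_1,t_2,t_1t_2$. So
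$H\colon(z_0,z_1,z_2,z_3)\mapsto(-z_3,0,0,-z_0)$ is radial. We get
$p=(1:0:0:1)$. For $j=1,2$ we may let $T_j$ send $z_0\mapsto z_j$,
$z_3\mapsto-z_j$, $z_j\mapsto z_0+z_3$ and $z_{3-j}\mapsto0$. Then
\[
 \varphi(s)=(1+s_1^2+s_2^2:2s_1:2s_2:1-s_1^2-s_2^2).
\]
The $t_j$ are defined only over $\Q(i)$, but they do not enter the computation.

\subsection{Varieties and algebras}
Let $X$ have type (P) or (Q). By an \emph{algebra of $X$} we mean a
$k$-algebra $A=K\oplus\g_0$, with centre $K$, together with an isomorphism
$\overline A\cong\cE$ sending $D_a$ to $a$ for all traceless $a$. Thus $A$ is a
twist of $M_m(K)$, where $m=\dim W$. Such algebras are written down in
\eqref{prodQ} and~\eqref{prodP}. Let $\cV_A$ be the $k$-variety of the left
ideals of $\overline A$ that meet each simple factor in a minimal left ideal.

\begin{lem}\label{ideals}
If $A$ is an algebra of $X$, then $X\cong\cV_A$ over $k$.
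\end{lem}

\begin{proof}
For $q\in X(\kb)$ take the elements of $\gb_0$ whose vector field vanishes at
$q$. Their orthogonal complement for the Killing form generates a left ideal
$L_q$ of $\overline A$. The map $q\mapsto L_q$ commutes with the Galois group.

We compute it in each factor. Let $W_q\subset W$ be the hyperplane of forms
vanishing at $q$. The field of $a$ vanishes at $q$ exactly if
$aW_q\subseteq W_q$. The Killing form is $2m\tr(ab)$, so the complement is
$\{b\mid bW\subseteq W_q,\ bW_q=0\}$. It generates the minimal left ideal
$\{b\mid bW_q=0\}$. Hence $q\mapsto L_q$ is the usual isomorphism between
hyperplanes and minimal left ideals.
\end{proof}

\begin{thm}\label{crit}
Let $A$ be an algebra of $X$. Conditions {\rm(1)--(4)} of Theorem~\ref{main}
are equivalent, and linear algebra turns an isomorphism {\rm(3)} or {\rm(4)}
into a radial element of $\g_0$.
\end{thm}

\begin{proof}
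(1)$\Rightarrow$(2) holds because $k$ is infinite.

(2)$\Rightarrow$(3). By Lemma~\ref{ideals} a rational point gives a left ideal
$L$ of $A$ that is free of rank $m$ over $K$. The map $A\to\End_K L$ is an
isomorphism, since it is one over $\kb$.

(3)$\Rightarrow$(4). Restrict the isomorphism to $[A,A]=\g_0$.

(4)$\Rightarrow$(1). Let $H\in\g_0$ correspond to the traceless part of
$\diag(0,1,\dots,1)$, and write $H=D_a$. Then $\ad H$ is diagonalizable with
eigenvalues $0,\pm1$, and $1$ has multiplicity $(m-1)[K:k]$. So each component
of $a$ is diagonalizable, and any two of its eigenvalues differ by $0$ or
$\pm1$. It is therefore a scalar plus an idempotent of some rank $r$, and it
contributes $r(m-r)$ to that multiplicity. For type (Q) both components must
have $r=1$, and $H$ is radial. For type (P) we get $r=m-1$ or $r=1$, so $H$ or
$-H$ is radial. The right sign is the one for which the least eigenvalue on
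$V$ is simple. Now apply Proposition~\ref{param}.
\end{proof}

\section{Del Pezzo surfaces of degree 8}

\subsection{Twists of $\P^1\times\P^1$}\label{secQ}
The \emph{centroid} $K$ is the algebra of the endomorphisms of $\g_0$ that
commute with $\ad\g_0$. By Lemma~\ref{lie} we have $\gb_0=\ssl_2\oplus\ssl_2$,
a sum of two nonisomorphic irreducible modules. So $\overline K=\kb\times\kb$.
Hence $K$ is a quadratic field or $k\times k$, and $\g_0$ is a Lie algebra over
$K$, free of rank $3$. Let $\kappa$ be its $K$-valued Killing form. Make
$A=K\oplus\g_0$ a $K$-algebra by
\begin{equation}\label{prodQ}
 D*D'=\tfrac18\kappa(D,D')+\tfrac12[D,D']\qquad(D,D'\in\g_0).
\end{equation}
Traceless $2\times2$ matrices have Killing form $4\tr(ab)$ and satisfy
$ab=\frac12\tr(ab)+\frac12[a,b]$. So $A$ is an algebra of $X$, and
Theorem~\ref{crit} applies.

The centroid for $X_0$ is $k\times k$. Conversely, suppose that $K=k\times k$
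(finding this decomposition costs one square root) and that $H\in\g_0$ is
radial. Both simple ideals of $\gb_0$ are then defined over $k$, and we take
$T_1$ in one and $T_2$ in the other. Up to order, each $t_i(s)$ is a multiple
of $s_i$, so Remark~\ref{equiv} applies. This proves Theorem~\ref{main}(b) for
type (Q).

\subsection{Blowup of the projective plane}

\begin{prop}\label{blowup}
For type {\rm(B)}, linear algebra over $k$ yields a radial element of $\g_0$
and a projective equivalence $X_0\to X$.
\end{prop}

\begin{proof}
By Lemma~\ref{lie}, each element of $\gb_0$ is $D_a$ for a unique $a$ with
$aW\subseteq W_0$. Put $a'=a|_{W_0}$. The $a$ with $a'=0$ are the maps
$\nu_w\colon x_2\mapsto w$ for $w\in W_0$. They form an ideal with quotient
$\End W_0$, and $[a,\nu_w]=\nu_{a'w}$. Adding the traces on the ideal and on
the quotient, we find that the Killing form is
\[
 \tr(a'b')+\bigl(4\tr(a'b')-2\tr a'\,\tr b'\bigr).
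\]
This is nondegenerate in $a',b'$, because $5a'=2(\tr a')\cdot1$ forces
$\tr a'=0$ and then $a'=0$. So the ideal is the kernel of the Killing form, and
we can compute a basis $U_0,U_1$ of it over $k$. Choose $x_0,x_1$ so that
$U_i$ corresponds to $\nu_{x_i}$.

For $H'=D_a$, the linear equations $[H',U_0]=-U_0$ and $[H',U_1]=0$ say that
$ax_0=-x_0$ and $ax_1=0$. They are solvable over $\kb$, so there is a solution
$H'\in\g_0$. Write $ax_2=\alpha x_0+\beta x_1$. Replacing $x_2$ by
$x_2+\alpha x_0$ makes $\alpha=0$ and does not change the $\nu_w$. In the
resulting chart $U_0=\partial_2$ and
\[
 H'=H+\beta t_1\partial_2,\qquad\text{where}\quad
 H=t_1\partial_1+t_2\partial_2-\tfrac{17}9 .
\]
The operator $t_1\partial_2$ is nilpotent and commutes with $H$. So the radial
element $H$ is computed over $k$: it is multiplication by $j-\frac{17}9$ on the
generalized eigenspace of $H'$ for this eigenvalue, $j=0,\dots,3$.

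In Proposition~\ref{param} take $T_2=U_0$. Then $t_1(s)$ is a multiple of
$s_1$, so $\cF(t(s))=\cF(s)$ and Remark~\ref{equiv} applies.
\end{proof}

This proves Theorem~\ref{main}(a).

\section{Del Pezzo surfaces of degree 9}

Here $X$ has type (P), in any dimension $n$, and $m=n+1$. We write $\Tr$ for
traces on $\Vb$ and $\tr$ for traces on $W$. Only the former can be computed
directly from $X$, but they determine the latter.

\begin{lem}\label{traces}
For traceless $a\in\End W$ and $r=2,3$ we have
\[
 \Tr(D_a^r)=c_r\tr(a^r),\qquad\text{where}\quad
 c_r=\sum_{j=1}^d j^{r-1}\binom{n+d-j}{n}>0 .
\]
\end{lem}

\begin{proof}
Let $\lambda_0,\dots,\lambda_n$ be the eigenvalues of $a$. Those of $\delta_a$
on $\Vb$ are the sums of $d$ of them, with repetition. So
$\Tr\exp(\tau\delta_a)$ is the coefficient of $\xi^d$ in
\begin{align*}
 \prod_i\frac1{1-\xi\exp(\tau\lambda_i)}
 &=\exp\Bigl(\sum_{j\ge1}\frac{\xi^j}{j}\tr\exp(j\tau a)\Bigr)\\
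 &\equiv\frac1{(1-\xi)^{m}}\Bigl(1+\sum_{r=2,3}\frac{\tau^r}{r!}\tr(a^r)
   \sum_{j\ge1}j^{r-1}\xi^j\Bigr)\pmod{\tau^4}.
\end{align*}
The coefficient of $\tau$ shows that $\delta_a$ is traceless on $\Vb$, so it
equals $D_a$. The coefficients of $\tau^2$ and $\tau^3$ give the claim.
\end{proof}

By polarization, for traceless $a,b,c$ we get
\begin{equation}\label{polar}
\begin{aligned}
 \Tr(D_aD_b)&=c_2\tr(ab),\\
 \Tr\bigl((D_aD_b+D_bD_a)D_c\bigr)&=c_3\tr\bigl((ab+ba)c\bigr).
\end{aligned}
\end{equation}
In particular the form $\Tr(DD')$ is nondegenerate on $\g_0$. Let
$\pi\colon\End V\to\g_0$ be the orthogonal projection for this form.

\begin{prop}\label{algP}
The space $A=k\oplus\g_0$, with identity $1\in k$ and product
\begin{equation}\label{prodP}
 D*D'=\frac{\Tr(DD')}{mc_2}+\frac12[D,D']+\frac{c_2}{2c_3}\,\pi(DD'+D'D)
 \qquad(D,D'\in\g_0),
\end{equation}
is an algebra of $X$.
\end{prop}

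\begin{proof}
Let $a,b$ be traceless and let $f$ be the traceless part of $ab+ba$. Then
$ab=\frac1m\tr(ab)+\frac12[a,b]+\frac12f$. By~\eqref{polar}, the matrices
$c_3D_f$ and $c_2(D_aD_b+D_bD_a)$ have the same scalar product with every
$D_c$. So $D_f=\frac{c_2}{c_3}\pi(D_aD_b+D_bD_a)$, and the two products agree
term by term.
\end{proof}

With Theorem~\ref{crit} and Remark~\ref{equiv}, this proves
Theorem~\ref{main}(b) for type (P). For a surface of degree 9 we have $c_2=15$
and $c_3=27$, so
\[
 D*D'=\tfrac1{45}\Tr(DD')+\tfrac12[D,D']+\tfrac5{18}\,\pi(DD'+D'D).
\]

\begin{rem}
By Lemma~\ref{ideals}, $X$ is the Severi-Brauer variety of $A$ itself. For
$n\ge2$ the construction in~\cite{pil} leaves open whether it returns this
algebra or its opposite.
\end{rem}

\section{Trivializing central simple algebras}\label{csa}

Let $A$ be central simple of degree $m\in\{2,3,4\}$ over $k$. Call it
\emph{split} if $A\cong M_m(k)$. Rank, trace $\tr$, determinant and
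characteristic polynomial refer to $\overline A\cong M_m(\kb)$. The last three
are defined over $k$, because $m\tr a$ is the trace of left multiplication
by $a$.

\subsection{Zero divisors and norm equations}
It is enough to find a zero divisor or to show that $A$ is not split. Indeed,
let $a\ne0$ be a zero divisor. The linear equation $aya=a$ is solvable for
matrices, hence in $A$. One of the idempotents $ay$ and $1-ay$, say $e$, has
rank $r$ with $1\le r\le m/2$. If $r=1$, then $Ae$ has dimension $m$ and
$A\to\End_k(Ae)$ is the required isomorphism. Otherwise $m=4$, and $eAe$ is
central simple of degree $2$. It is split if $A$ is, and its idempotents of
rank one have rank one in $A$. So the case $m=2$ finishes the computation.

Whenever we construct an element $a$, we factor its minimal polynomial. A
proper factor, evaluated at $a$, is a zero divisor, and we stop. Hence
\emph{we may assume that $k[a]$ is a field for every element $a$ met below}.
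Its degree divides $m$, since the characteristic polynomial of $a$ is then a
power of the minimal polynomial.

\begin{lem}\label{norm}
Let $m\in\{2,3\}$ and let $E\subset A$ be a field of degree $m$ over $k$.
Suppose that $u^m=\gamma\in k^*$ and that conjugation by $u$ induces an
automorphism $\sigma\ne1$ of $E$. If $A$ is split, then
$N_{E|k}(\theta)=\gamma$ has a solution. Any solution yields a zero divisor.
\end{lem}

\begin{proof}
As $m$ is prime, $E|k$ is cyclic with generator $\sigma$. If $A=\End_kM$, then
$M=Ev$ for some $v$. Writing $uv=\theta v$ with $\theta\in E$ gives
$\gamma v=u^mv=N_{E|k}(\theta)v$. Conversely, for a solution $\theta$ the
element $\theta^{-1}u$ is not scalar and its $m$-th power is $1$. It cannot
generate a field, for that would have degree $m$, while $\xi^m-1$ is
reducible. So its minimal polynomial has a proper factor.
\end{proof}

\begin{lem}[Haile]\label{hai}
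Let $k\subset E\subset A$ be a field, and let $e_1,\dots,e_l\in E^*$ with
$l<[E:k]$. We can find a zero divisor, or an invertible $b\notin E$ with
$\tr(e_ib)=\tr((e_ib)^{-1})=0$ for all $i$.
\end{lem}

\begin{proof}
Choose $w\ne0$ with $\tr(Ew)=0$; we may assume that $w$ is invertible. The $l$
linear equations $\tr(w^{-1}ye_i^{-1})=0$ have a solution $0\ne y\in E$. Then
$b=y^{-1}w$ satisfies the trace conditions. It is not in $E$, because
$\tr(Eb)=0$ and $\tr(b^{-1}b)=m$.
\end{proof}

\subsection{Algebras of degree 2}
Choose nonzero $c,u$ with $\tr c=\tr u=\tr(cu)=0$. Then $c^2,u^2\in k^*$ and
$uc=-cu$. Lemma~\ref{norm} applies with $E=k[c]$.

\subsection{Algebras of degree 3}
By the Cayley-Hamilton theorem, $\tr a=\tr a^{-1}=0$ implies $a^3=\det a$.
Apply Lemma~\ref{hai} to the field generated by any nonscalar element, with
$e_1=1$. This gives a nonscalar $u$ with $u^3=\det u=\gamma$. Apply it again to
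$k[u]$, with $e_1=1$ and $e_2=u$. This gives $b\notin k[u]$ with
$(ub)^3=\det(ub)=u^3b^3$, that is, $bubu=u^2b^2$. Put $c=u^{-1}b$ and
$c'=ucu^{-1}=bu^{-1}$. Then
\[
 cc'=u^{-1}b^2u^{-1}=\gamma^{-1}u^2b^2u^{-1}=\gamma^{-1}bub=bu^{-2}b=c'c .
\]
A cubic subfield is its own centralizer, since a generator has distinct
eigenvalues. As $c\notin k[u]$, it follows that $c'\ne c$ and that $c'$ lies in
the cubic field $E=k[c]$. So Lemma~\ref{norm} applies.

\subsection{Algebras of degree 4}
Lemma~\ref{hai} gives a nonscalar $b$ with $\tr b=\tr b^{-1}=0$. Its
characteristic polynomial has the form $\xi^4+\alpha\xi^2+\beta$. So one of
$k[b^2]$ and $k[b]$ is a quadratic field $E$. A generator of $E$ is
diagonalizable with two double eigenvalues. Its centralizer $C$ therefore
satisfies $\overline C\cong M_2(\kb)\times M_2(\kb)$, and $C$ is central simple
of degree $2$ over $E$. If $A=\End_kM$, then $C=\End_EM$ is split. So the case
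of degree $2$, applied to $C$ over $E$, either shows that $A$ is not split or
finds a zero divisor. This proves Theorem~\ref{main}(c).

\subsection{The complete algorithm}
Over a number field all the factorizations and norm equations above can be
handled algorithmically. The following procedure therefore proves the last
assertion of Theorem~\ref{main}.

\medskip\noindent
\begin{tabular}{ll}
{\sc Algorithm:} & {\tt Parametrize}\\
{\sc Input:} & $X$ of type (Q), (B), or (P) with $n\le3$.\\
{\sc Output:} & a parametrization over $k$, or {\tt none} if there is none.
\end{tabular}
\begin{enumerate}
\item Compute $\g_0$. Types (Q) and (B) are told apart by whether its Killing
form is nondegenerate.
\item For type (B), find $H$ by Proposition~\ref{blowup} and go to step (5).
\item Write down $A$ by~\eqref{prodQ} or~\eqref{prodP}. Trivialize each simple
factor of $A$ over its centre. If some factor is not split, return {\tt none}.
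\item Let $H$ be the $\g_0$-component of the element of $A$ corresponding to
$\diag(0,1,\dots,1)$.
\item Return the map~\eqref{taylor}.
\end{enumerate}

\begin{rem}
As in~\cite{pil}, one can also test whether an arbitrary $X\subset\P^N$ is
projectively equivalent to $X_0$. Run the construction of the equivalence, and
reject $X$ if a step cannot be carried out or if a factor of $A$ is not
associative and central simple over $k$, which is a test in linear algebra.
Otherwise check that the resulting matrix is invertible and carries the ideal
of $X$ onto that of $X_0$.
\end{rem}

\end{document}
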